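\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\zb}{\bar z}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}

\title[Minimal surface areas and Jacobi fields]{Recovering a Riemannian manifold from minimal surface areas by Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\^arstea, Lassas, Liimatainen and Tzou
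that areas of minimal surfaces determine a three-dimensional Riemannian manifold
foliated by minimal surfaces. The only inverse problem result we use is
uniqueness in the linear Calder\'on problem on surfaces. Higher order
linearization and the lapse and shift equations are replaced by a commutator
identity and the identity theorem for holomorphic functions. The proof also shows
that the area data of a single non-degenerate minimal surface determine the
ambient metric in a neighbourhood of that surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In the recent work \cite{CLLT}, C\^arstea, Lassas, Liimatainen and Tzou proved
that a region of a Riemannian $3$-manifold which is foliated by minimal surfaces
is determined by the areas of the leaves and of their minimal perturbations. This
settled a conjecture of Alexakis, Balehowsky and Nachman \cite{ABN} in an exterior
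formulation. Their proof starts from \cite[Theorem~1.2]{CLT}, which recovers the
first and second fundamental forms of each leaf by linearizing the minimal surface
equation three times. In this paper we prove the same result without that theorem.
We linearize only once, but we do so at every surface close to a leaf.

All manifolds are smooth and oriented. Minimal surfaces are compact, connected and
embedded in the interior of the ambient manifold, and have smooth nonempty
boundary. Let $\Sigma\subset(\wt M,\ol g)$ be a minimal surface with induced metric
$g$, unit normal $N$ and second fundamental form $A(X,Y)=\ol g(\ol\nabla_XN,Y)$.
Its Jacobi operator is
\[
 J=\Delta_g+|A|_g^2+\Ric_{\ol g}(N,N),
\]
and a \emph{Jacobi field} is a smooth real solution of $Jv=0$. The surface is
\emph{non-degenerate} if no nonzero Jacobi field vanishes on $\p\Sigma$. Fix
$\gamma\in(0,1)$ and put
\[
 W_\delta=\{f\in C^\infty(\p\Sigma):\|f\|_{C^{2,\gamma}}<\delta\}.
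\]
If $\Sigma$ is non-degenerate and $\delta$ is small, then each $f\in W_\delta$ is the
boundary value of a unique small function $u^f$ on $\Sigma$ for which
\begin{equation}\label{eq:graph}
 \iota^f(x)=\exp_x\big(u^f(x)N(x)\big),\qquad x\in\Sigma,
\end{equation}
parametrizes a minimal surface $\Sigma^f$. We write $\mathcal A_\Sigma(f)$ for the
area of $\Sigma^f$.

\medskip
\noindent\textbf{Area data in the exterior setting:}
We work in the setting of \cite{CLLT}. For $j=1,2$, let $M_j$ be a compact
connected $3$-manifold with boundary, lying in the interior of a compact connected
Riemannian $3$-manifold $(\wt M_j,\ol g_j)$. We assume that $\p M_1=\p M_2$, that
\[
 \Omega=\wt M_1\setminus M_1=\wt M_2\setminus M_2
\]
is a common collar attached to this boundary, and that $\ol g_1=\ol g_2$ in
$\Omega$. Two non-degenerate minimal surfaces $\Sigma_j\subset\wt M_j$ \emph{have
the same area data} if
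\[
 \p\Sigma_1=\p\Sigma_2\subset\Omega,\qquad \Sigma_1\cap\Omega=\Sigma_2\cap\Omega,
\]
their unit normals agree near the boundary, and
$\mathcal A_{\Sigma_1}=\mathcal A_{\Sigma_2}$ on $W_\delta$ for some $\delta>0$.

\medskip
The one result on inverse problems that we quote is the following case of
\cite[Theorem~1.1]{CLT}. It concerns a single linear equation on a surface.

\begin{thmA}[The Calder\'on problem on surfaces \cite{CLT}]\label{thm:calderon}
Let $(S_1,g_1)$ and $(S_2,g_2)$ be compact connected Riemannian surfaces with a
common boundary collar, on which $g_1=g_2$. Let $q_j\in C^\infty(S_j)$. Assume that
$0$ is not a Dirichlet eigenvalue of either operator $\Delta_{g_j}+q_j$, and that
the two operators have the same Dirichlet-to-Neumann map. Then there are a
diffeomorphism $F:S_1\to S_2$ fixing the boundary pointwise and a smooth function
$\lambda>0$ such that
\[
 F^*g_2=\lambda g_1,\qquad \lambda F^*q_2=q_1 .
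\]
\end{thmA}

As the Laplacian is conformally covariant in dimension two, such an $F$ pulls back
solutions of $(\Delta_{g_2}+q_2)v=0$ to solutions of $(\Delta_{g_1}+q_1)v=0$.
Theorem~\ref{thm:calderon} extends results of Lassas and Uhlmann \cite{LU}, where
$q_j=0$, and of Guillarmou and Tzou \cite{GT}, where the surface is known. See
Michel \cite{Mic} for the conductivity equation on an unknown surface.

A \emph{foliation by minimal surfaces} of $\mathcal U\subset\wt M$ is a
decomposition of $\mathcal U$ into disjoint minimal surfaces $\Sigma^t$ with
$\p\Sigma^t\subset\Omega$, indexed by an open interval $I$, with the following
regularity. The set $\mathcal U$ is an embedded $3$-manifold with boundary
$\bigcup_t\p\Sigma^t$, and it is covered by smooth charts onto products of an
interval with a disk or a half-disk, in which $t$ is the first coordinate. The
next statement contains the main theorem \cite[Theorem~1.1]{CLLT} and its local
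version \cite[Theorem~1.2]{CLLT}.

\begin{thm}[Recovery of a foliated region]\label{thm:foliated}
Let $\mathcal U_j\subset\wt M_j$, $j=1,2$, be foliated by minimal surfaces
$(\Sigma_j^t)_{t\in I}$. Assume that $\Sigma_1^t$ and $\Sigma_2^t$ have the same area
data for each $t\in I$, where $\delta$ may depend on $t$ in an arbitrary way. Then
there is an isometry
\[
 \ol F:(\mathcal U_1,\ol g_1)\to(\mathcal U_2,\ol g_2)
\]
such that $\ol F(\Sigma_1^t)=\Sigma_2^t$ for all $t$, and $\ol F$ is the identity on a
neighbourhood of $\bigcup_t\p\Sigma_1^t$ in $\mathcal U_1\cap\Omega$.

Suppose also that for all $t$ each component of $\Sigma_1^t\cap\Omega$ meets
$\p\Sigma_1^t$. Then $\ol F$ is the identity on $\mathcal U_1\cap\Omega$. If moreover
$M_j\subset\mathcal U_j$ for $j=1,2$, it restricts to an isometry
$(M_1,\ol g_1)\to(M_2,\ol g_2)$.
\end{thm}

We deduce it from a statement about one surface, in which no foliation is assumed.

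\begin{thm}[Recovery near one minimal surface]\label{thm:single}
Let $\Sigma_j\subset(\wt M_j,\ol g_j)$, $j=1,2$, be non-degenerate minimal surfaces
with the same area data. Then there is an isometry $\Phi$ from an open
neighbourhood of $\Sigma_1$ in $\wt M_1$ onto an open neighbourhood of $\Sigma_2$ in
$\wt M_2$, which maps $\Sigma_1$ onto $\Sigma_2$ and is the identity near $\p\Sigma_1$.
\end{thm}

\begin{rmk}\label{rmk:leaves}
As noted in \cite[Remark~1.3]{CLLT}, leaves are always non-degenerate. Their normal
velocity $v_0=|dt|^{-1}$ is a positive Jacobi field. If a Jacobi field $v$ vanishes
on the boundary of a leaf, then $\operatorname{div}(v_0^2\nabla(v/v_0))=0$, and
hence $v=0$.
\end{rmk}

\subsection{Motivation}
The question is an analogue of the boundary rigidity problem, with areas in place
of lengths. In physics it arises as bulk reconstruction from entanglement
entropies \cite{RT,BCFK}. It was solved in \cite{ABN} for balls that are nearly
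Euclidean, thin or straight. Conformal variations of the metric were treated by
integral geometry, from finite-dimensional data, in \cite{BLST,ALLS}.

Applied to the Jacobi operator, Theorem~\ref{thm:calderon} gives a conformal map
between corresponding minimal surfaces. It does not give the conformal factor, and
it does not say whether the maps obtained from different surfaces fit together.
These two points are the difficulty of the problem. The aim of this paper is to
show that a local computation settles both.

\subsection{Novelty of the proof}
We compare the argument with the closest earlier works \cite{ABN,CLT,CLLT}.

\textbf{No higher order linearization.} In \cite{CLT}, Theorem~\ref{thm:calderon}
is the first step. The second fundamental form and the conformal factor are then
extracted from second and third order integral identities, through asymptotics of
products of complex geometrical optics solutions. The proof in \cite{CLLT} needs
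all of this, and adds an elliptic system for the lapse and shift in harmonic
coordinates. We keep only the first step.

\textbf{No smallness assumptions.} The idea of applying the Calder\'on problem to
perturbed minimal surfaces is due to \cite{ABN}, and it is also used in
\cite{BCFK}. In \cite{ABN} the unknown variation of the isothermal coordinates
leads to a pseudodifferential system, which is inverted under a smallness
assumption. Here that unknown appears as a vector field $X_v$ attached to each
Jacobi field $v$. The new observation is the symmetry $dv'(X_v)=dv(X_{v'})$. It
forces $X_v$ to be a pointwise linear function of $dv$. Conformality then makes the
coefficient holomorphic, so it vanishes.

\textbf{One surface is enough.} Theorem~\ref{thm:single} recovers the metric on an
open set, whereas \cite{CLT,CLLT} recover its normal derivatives up to order two
from one surface. It implies \cite[Propositions~2.1 and~3.1]{CLLT}, which are the
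local part of the Einstein rigidity theorem of that paper. We do not revisit the
global part of that theorem.

\textbf{Method.} The auxiliary tools are known. The passage from areas to boundary
data is as in \cite{ABN,CLT}. Lemma~\ref{lem:runge} is the duality argument of Lax
and Malgrange \cite{Lax,Mal}. Using solutions as coordinates goes back, in inverse
problems, at least to the Poisson embedding of \cite{LLS}, and it was done with
Jacobi fields in \cite{BLST}. Lemma~\ref{lem:variation} is classical. Its
commutator formula is known in general relativity as the algebra of hypersurface
deformations \cite{Tei}.

\section{The minimal surface equation and its first linearization}\label{sec:linear}

In this section and the next, $\Sigma_1$ and $\Sigma_2$ are as in
Theorem~\ref{thm:single}, and $\Gamma$ is their common boundary. We use the unique
continuation principle for linear second order elliptic equations with smooth real
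coefficients \cite{Aro}: on a connected surface, a solution vanishes identically if
it vanishes on an open set or has zero Cauchy data on an open part of the boundary.

\subsection{The perturbed surfaces and the boundary data}
Let $u_j^f$, $\iota_j^f$ and $\Sigma_j^f$ be as in \eqref{eq:graph}, and let $(x,r)$
denote the Fermi coordinates of the point $\exp_x(rN_j)$. We identify $\Sigma_j^f$
with $\Sigma_j$ through $\iota_j^f$. We write $g_j^f$ for its induced metric and
$N_j^f$ for its unit normal, chosen so that $\ol g_j(\p_r,N_j^f)>0$.

The functions $u_j^f$ come from the implicit function theorem in $C^{2,\gamma}$,
see \cite[Section~2.1]{CLLT}. By elliptic regularity, $u_j^f(x)$ is smooth in $(f,x)$
when $f$ ranges over a finite-dimensional affine subspace. Since invertibility is
an open condition, we may take $\delta$ so small that every $\Sigma_j^f$ is
non-degenerate. For $f\in W_\delta$ and $h\in C^\infty(\Gamma)$ put
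\[
 v_j^{f,h}=\ol g_j\big(\p_s|_{s=0}\,\iota_j^{f+sh},\,N_j^f\big).
\]
This is the normal velocity of a family of minimal surfaces, and so it is a Jacobi
field of $\Sigma_j^f$. Its boundary value is $\ol g_j(\p_r,N_j^f)\,h$. Therefore
\emph{every Jacobi field of $\Sigma_j^f$ equals $v_j^{f,h}$ for exactly one $h$.}

\begin{lem}\label{lem:collar}
If $\delta$ is small, there is an open collar $C\subset\Sigma_1\cap\Sigma_2\cap\Omega$
of $\Gamma$ such that $\iota_1^f=\iota_2^f$ on $C$ for all $f\in W_\delta$.
\end{lem}

\begin{proof}
Choose $C$ so that, for small $|r|$, the two Fermi coordinate systems coincide over
$C$ and take values in $\Omega$. In these coordinates $\ol g_j=dr^2+g_{j,r}$, and the
graph of $u$ has area $\int_{\Sigma_j}E_j(x,u,du)\,dV$, where
\[
 E_j(x,r,\eta)=\Big(\frac{\det g_{j,r}}{\det g_{j,0}}\Big)^{1/2}
 \big(1+|\eta|^2_{g_{j,r}}\big)^{1/2}.
\]
Over $C$ we have $E_1=E_2=:E$, and the Hessian of $E$ in $\eta$ is positive definite.
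Let $\nu$ be the outward unit conormal of $\Gamma$ in $\Sigma_j$. Since $u_j^f$ solves
the Euler--Lagrange equation, only the boundary term remains in the first variation:
\[
 \p_s|_{s=0}\,\mathcal A_{\Sigma_j}(f+sh)
 =\int_\Gamma h\;\p_\tau E(x,f,df+\tau\nu^\flat)\big|_{\tau=\p_\nu u_j^f}\,dS .
\]
The left-hand side is independent of $j$, the function $h$ is arbitrary, and
$\p_\tau E$ is strictly increasing in $\tau$. Hence $\p_\nu u_1^f=\p_\nu u_2^f$ on
$\Gamma$. In $C$ the two functions solve the same quasilinear elliptic equation, so
their difference solves a linear elliptic equation with smooth coefficients. It has
zero Cauchy data on $\Gamma$ and thus vanishes in $C$.
\end{proof}

\subsection{Prescribing Jacobi fields at a point}
We call a complex coordinate $z$ isothermal if the metric is a positive multiple of
$|dz|^2$.

\begin{lem}\label{lem:runge}
Let $\Sigma$ be a non-degenerate minimal surface.
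\begin{enumerate}
\item[(a)] Jacobi fields separate the interior points of $\Sigma$.
\item[(b)] If $z$ is an isothermal coordinate near an interior point $p$, then
$(v(p),v_z(p),v_{zz}(p))$ takes every value in $\R\times\C\times\C$ as $v$ ranges over
the Jacobi fields.
\end{enumerate}
\end{lem}

\begin{proof}
If one of the claims fails, all Jacobi fields are annihilated by a nonzero
distribution $T$ of the form
\[
 T(v)=v(p)-v(p')\qquad\text{or}\qquad
 T(v)=c_0v(p)+\operatorname{Re}\big(c_1v_z(p)+c_2v_{zz}(p)\big).
\]
Solve $Jw=T$ with zero Dirichlet data. The distribution $w$ is smooth up to the
boundary outside the finite set $\operatorname{supp}T$. By Green's formula,
$0=T(v)=\int_{\p\Sigma}v\,\p_\nu w\,dS$ for every Jacobi field $v$. The boundary value
of $v$ is arbitrary, so $\p_\nu w=0$. By unique continuation, $w$ vanishes on the
connected set $\Sigma\setminus\operatorname{supp}T$.

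Thus $w$ is a nonzero finite combination of derivatives of Dirac masses, and $T=Jw$
has order at least two. If the order is exactly two, then $w$ has order zero, and
the second order terms of $T$ are multiples of $\p_z\p_{\zb}$. Neither form of $T$
allows this.
\end{proof}

In particular, near any interior point there are two Jacobi fields that form a
coordinate system.

\subsection{Conformal maps between the perturbed surfaces}

\begin{prop}\label{prop:conformal}
For each $f\in W_\delta$ there is a conformal diffeomorphism
$F^f:(\Sigma_1,g_1^f)\to(\Sigma_2,g_2^f)$ such that
\begin{equation}\label{eq:jacobi_match}
 v_2^{f,h}\circ F^f=v_1^{f,h}\qquad\text{for all }h\in C^\infty(\Gamma).
\end{equation}
It is the identity on $C$, and $F^f(x)$ is smooth in $(f,x)$ when $f$ ranges over a
finite-dimensional affine subspace.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:collar}, we have $g_1^f=g_2^f$ and $v_1^{f,h}=v_2^{f,h}$ on $C$. So
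the Jacobi operators of $\Sigma_1^f$ and $\Sigma_2^f$ have the same
Dirichlet-to-Neumann map, and Theorem~\ref{thm:calderon} provides $F^f$. The two
sides of \eqref{eq:jacobi_match} are Jacobi fields of $\Sigma_1^f$ with the same
boundary value, and hence they are equal. For $x\in C\setminus\Gamma$ this gives
$v_2^{f,h}(F^f(x))=v_2^{f,h}(x)$ for all $h$, so $F^f(x)=x$ by
Lemma~\ref{lem:runge}(a).

It remains to prove smoothness at $(f,x)$ for an interior point $x$. Let
$(f_n,x_n)\to(f,x)$ within the given subspace, and let $y$ be a limit point of
$F^{f_n}(x_n)$ in the compact surface $\Sigma_2$. The point $y$ is interior, because
each $F^{f_n}$ is a bijection that fixes $C$ pointwise. Passing to the limit in
\eqref{eq:jacobi_match} gives $v_2^{f,h}(y)=v_2^{f,h}(F^f(x))$ for all $h$, so
$y=F^f(x)$. This proves continuity. Now choose $h,h'$ so that
$(v_2^{f,h},v_2^{f,h'})$ is a coordinate system near $F^f(x)$. The implicit function
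theorem, applied to the two corresponding equations \eqref{eq:jacobi_match}, shows
that their continuous solution $F^f(x)$ is smooth.
\end{proof}

\section{Recovery of the metric along families of minimal surfaces}\label{sec:families}

\subsection{Computations for a two-parameter family}
Let $P\subset\R^2$ be a disk about the origin, with coordinates $(s,s')$. Let
$\varphi:P\times\Sigma\to(\wt M,\ol g)$ be a smooth map that embeds each slice
$\{(s,s')\}\times\Sigma$. We write $g$, $A$, $N$ and $\nabla$ for the induced metric,
second fundamental form, unit normal and gradient of the slices. A vector field on
$P\times\Sigma$ is \emph{vertical} if it is tangent to the slices.

Let $v=\ol g(\p_s\varphi,N)$ and $v'=\ol g(\p_{s'}\varphi,N)$ be the normal velocities.
There are unique vector fields $Z$ and $Z'$ such that $Z-\p_s$ and $Z'-\p_{s'}$ are
vertical and
\[
 d\varphi(Z)=vN,\qquad d\varphi(Z')=v'N .
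\]
The bracket $[Z,Z']$ is vertical, and so is $[Z,Y]$ for any vertical $Y$. In
particular, the usual formula defines the Lie derivative $\Lie_Zg$ on vertical
vectors.

\begin{lem}\label{lem:variation}
We have
\begin{gather}
 \Lie_Zg=2vA,\label{eq:metric_var}\\
 Zv'=Z'v,\label{eq:normal_part}\\
 [Z,Z']=v\nabla v'-v'\nabla v.\label{eq:tangential_part}
\end{gather}
\end{lem}

\begin{proof}
Let $D$ be the pullback by $\varphi$ of the Levi-Civita connection of $\ol g$. As the
latter is torsion free, for vertical $Y$ we have
\[
 D_Z\,d\varphi(Y)=D_Y(vN)+d\varphi([Z,Y])=(Yv)N+vD_YN+d\varphi([Z,Y]).
\]
The tangential part of this identity gives \eqref{eq:metric_var}. The normal part
gives $\ol g(D_ZN,d\varphi(Y))=-Yv$, that is, $D_ZN=-d\varphi(\nabla v)$. The same
holds for $Z'$ and $v'$. Consequently
\[
 d\varphi([Z,Z'])=D_Z(v'N)-D_{Z'}(vN)=(Zv'-Z'v)N+d\varphi(v\nabla v'-v'\nabla v).
\]
Since $[Z,Z']$ is vertical, the normal and tangential parts are
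\eqref{eq:normal_part} and \eqref{eq:tangential_part}.
\end{proof}

\subsection{Comparison of the two families}
Let $f\in W_\delta$ and $h,h'\in C^\infty(\Gamma)$. Choose $P$ so small that
$\hat f=f+sh+s'h'$ stays in $W_\delta$, and define smooth maps
$\varphi_j:P\times\Sigma_1\to\wt M_j$ by
\begin{equation}\label{eq:families}
 \varphi_1(s,s',x)=\iota_1^{\hat f}(x),\qquad
 \varphi_2(s,s',x)=\iota_2^{\hat f}\big(F^{\hat f}(x)\big).
\end{equation}
We write $g_j,A_j,Z_j,Z_j'$ for the objects attached above to $\varphi_j$.
Lemma~\ref{lem:collar} and Proposition~\ref{prop:conformal} give three facts:
\begin{enumerate}
\item[(i)] $\varphi_1=\varphi_2$ on $P\times C$;
\item[(ii)] $g_2=\lambda g_1$ for a smooth positive function $\lambda$;
\item[(iii)] both families have the normal velocities $v=v_1^{\hat f,h}$ and
$v'=v_1^{\hat f,h'}$.
\end{enumerate}
Fact (iii) follows from \eqref{eq:jacobi_match}, since differentiating $F^{\hat f}$ in
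the parameters contributes only a tangent vector.

\begin{prop}\label{prop:key}
We have $Z_1=Z_2$, $Z_1'=Z_2'$ and $\lambda=1$. Consequently
$\varphi_1^*\ol g_1=\varphi_2^*\ol g_2$ on $P\times\Sigma_1$.
\end{prop}

\begin{proof}
We keep $f$ fixed, let $h$ and $h'$ vary, and work on the slice over the origin of
$P$. On this slice $g_1,A_1,A_2$ and $\lambda$ depend only on $f$. The vertical field
$Z_1-Z_2$ depends only on $f$ and $h$, and $h$ is determined by the Jacobi field $v$.
We may therefore denote it by $X_v$. Thus every Jacobi field $v$ of $\Sigma_1^f$
determines a vector field $X_v$ on $\Sigma_1$, and $Z_1'-Z_2'=X_{v'}$. By (i), $X_v=0$
on $C$.

\smallskip
\emph{Step 1: $X_v$ is a pointwise function of $dv$.} By (iii), subtracting the
identities \eqref{eq:normal_part} for the two families gives
\begin{equation}\label{eq:symmetry}
 dv'(X_v)=dv(X_{v'})\qquad\text{for all Jacobi fields }v,v'.
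\end{equation}
Near an interior point choose Jacobi fields $y^1,y^2$ that form a coordinate system.
Taking $v'=y^k$ in \eqref{eq:symmetry}, we get
\[
 X_v=\sum_{k=1}^2dv(X_{y^k})\,\frac{\p}{\p y^k}.
\]
Hence $X_v=B(dv)$, where $B:T^*\Sigma_1\to T\Sigma_1$ is a smooth linear bundle map
that does not depend on $v$. The differentials of Jacobi fields span each cotangent
space. So $B$ is unique, it is defined on the whole interior of $\Sigma_1$, and it
vanishes on $C\setminus\Gamma$.

\smallskip
\emph{Step 2: $B$ is holomorphic.} By \eqref{eq:metric_var} and (ii), we have
$\Lie_{Z_1}g_1=2vA_1$ and $\Lie_{Z_2}(\lambda g_1)=2vA_2$. Therefore
\begin{equation}\label{eq:conformal_var}
 \Lie_{X_v}g_1=2v\,(A_1-\lambda^{-1}A_2)+(Z_2\log\lambda)\,g_1 .
\end{equation}
Let $z$ be an isothermal coordinate, with $g_1=e^{2\omega}|dz|^2$, and put
$\xi=dz(X_v)$. Then $g_1(\p_{\zb},\p_{\zb})=0$ and
$(\Lie_{X_v}g_1)(\p_{\zb},\p_{\zb})=e^{2\omega}\xi_{\zb}$. Evaluating
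\eqref{eq:conformal_var} on $(\p_{\zb},\p_{\zb})$ thus gives $\xi_{\zb}=\mu v$, with a
function $\mu$ that is independent of $v$. By Step~1,
\[
 \xi=a\,v_z+b\,v_{\zb},
\]
where the smooth complex functions $a$ and $b$ are the components of $B$. So every
Jacobi field satisfies
\begin{equation}\label{eq:jets}
 b\,v_{\zb\zb}+a\,v_{z\zb}+a_{\zb}\,v_z+b_{\zb}\,v_{\zb}=\mu v .
\end{equation}
If $v(p)=0$ at a point $p$ of the chart, then $v_{z\zb}(p)=0$ by the Jacobi equation.
We now use Lemma~\ref{lem:runge}(b) twice. First choose $v$ with $v(p)=v_z(p)=0$ and
$v_{zz}(p)=1$. Then \eqref{eq:jets} gives $b(p)=0$, so $b$ vanishes on the chart.
Next choose $v$ with $v(p)=0$ and $v_z(p)=1$. Then \eqref{eq:jets} gives
$a_{\zb}(p)=0$, so $a$ is holomorphic.

The interior of $\Sigma_1$ is connected and $B=0$ on $C\setminus\Gamma$. By the identity
theorem, $B=0$ everywhere. Thus $Z_1=Z_2$ and $Z_1'=Z_2'$ over the origin of $P$. As
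$f\in W_\delta$ was arbitrary, these equalities hold over all of $P$.

\smallskip
\emph{Step 3: The conformal factor.} We now know that $[Z_1,Z_1']=[Z_2,Z_2']$. If
$\nabla$ is the gradient of $g_1$, then $\lambda^{-1}\nabla$ is the gradient of $g_2$.
So \eqref{eq:tangential_part} yields
\[
 (1-\lambda^{-1})(v\nabla v'-v'\nabla v)=0
\]
for all Jacobi fields $v,v'$ of $\Sigma_1^f$. Given an interior point $p$, choose them
with $v(p)=1$, $v'(p)=0$ and $dv'(p)\neq0$. This gives $\lambda(p)=1$. Since $f$ was
arbitrary, $\lambda\equiv1$.

Finally, write $Z=Z_j$ and $Z'=Z_j'$. The two tensors $\varphi_j^*\ol g_j$ agree on
vertical vectors. For both of them, $Z$ and $Z'$ are orthogonal to vertical vectors,
and the inner products among $Z$ and $Z'$ are $v^2$, $vv'$ and $(v')^2$. Hence the
tensors are equal.
\end{proof}

\section{Construction of the bulk isometry and proofs of the theorems}\label{sec:bulk}

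\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $F=F^0:\Sigma_1\to\Sigma_2$. Prolong both surfaces across $\Gamma$ by the same thin
strip in $\Omega$, and extend $F$ by the identity on this strip. The formula
\begin{equation}\label{eq:Phi}
 \Phi\big(\exp_x(rN_1)\big)=\exp_{F(x)}(rN_2)
\end{equation}
defines a diffeomorphism between open neighbourhoods of $\Sigma_1$ and $\Sigma_2$. It
maps $\Sigma_1$ onto $\Sigma_2$, and it is the identity near $\Gamma$.

Let $p$ be an interior point of $\Sigma_1$. In \eqref{eq:families} take $f=0$, choose
$h$ so that $v(p)\neq0$, and restrict to $s'=0$. Both maps $\varphi_j$ are then local
diffeomorphisms near $(s,x)=(0,p)$. By Proposition~\ref{prop:key},
$\Psi=\varphi_2\circ\varphi_1^{-1}$ is an isometry near $p$. Along $\Sigma_1$ it equals
$F$, and its differential takes $d\varphi_1(Z)=vN_1$ to $d\varphi_2(Z)=vN_2$.
Isometries preserve geodesics, so $\Psi$ satisfies \eqref{eq:Phi}, and $\Phi=\Psi$ near
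$p$. Thus $\Phi$ is an isometry near every point of $\Sigma_1$, and it only remains to
shrink its domain.
\end{proof}

For the last proof we recall a standard fact. Two local isometries that are defined
near a connected set $K$, and coincide near one point of $K$, coincide on $K$.
Indeed, the set of points of $K$ where they have the same value and differential is
closed. It is also open, because isometries commute with the exponential map.

\begin{proof}[Proof of Theorem \ref{thm:foliated}]
For each $t\in I$, Remark~\ref{rmk:leaves} and Theorem~\ref{thm:single} give an
isometry $\Phi_t$, defined on an open set $O_t\supset\Sigma_1^t$, with
$\Phi_t(\Sigma_1^t)=\Sigma_2^t$. It is the identity on an open set $V_t$ with
$\p\Sigma_1^t\subset V_t\subset O_t\cap\Omega$. Define a bijection
$\ol F:\mathcal U_1\to\mathcal U_2$ by setting $\ol F=\Phi_t$ on $\Sigma_1^t$.

Fix $t_0\in I$. By a partition of unity, $\p_t$ lifts to a vector field on
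$\mathcal U_1$ that is tangent to $\p\mathcal U_1$. The leaves are compact and
connected, so for short times its flow carries $\Sigma_1^{t_0}$ onto the nearby
leaves. Hence there is an open interval $I_0\ni t_0$ such that
\[
 \Sigma_1^t\subset O_{t_0}\quad\text{and}\quad\p\Sigma_1^t\subset V_{t_0}
 \qquad\text{for all }t\in I_0 .
\]
For such $t$, both $\Phi_t$ and $\Phi_{t_0}$ are the identity near $\p\Sigma_1^t$, and
so they coincide on $\Sigma_1^t$. Therefore $\ol F=\Phi_{t_0}$ on
$\bigcup_{t\in I_0}\Sigma_1^t$, and $\ol F^{-1}=\Phi_{t_0}^{-1}$ on
$\bigcup_{t\in I_0}\Sigma_2^t$. These sets are open in $\mathcal U_1$ and $\mathcal U_2$
respectively. As $t_0$ was arbitrary, $\ol F$ is a smooth isometry, and it is the
identity on a neighbourhood of $\bigcup_t\p\Sigma_1^t$ in $\mathcal U_1\cap\Omega$.

Now let $K$ be a component of $\Sigma_1^t\cap\Omega$ that meets $\p\Sigma_1^t$. The map
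$\Phi_t$ and the identity of $\Omega$ are local isometries near $K$, and they coincide
near a point of $K$. So $\ol F$ is the identity on $K$. If this applies to all
components of all leaves, then $\ol F$ is the identity on
$\mathcal U_1\cap\Omega=\mathcal U_2\cap\Omega$. It then maps
$\mathcal U_1\setminus\Omega$ onto $\mathcal U_2\setminus\Omega$, and these sets are
$M_1$ and $M_2$ when $M_j\subset\mathcal U_j$.
\end{proof}

\begin{thebibliography}{CLLT26}

\bibitem[ABN20]{ABN}
S.~Alexakis, T.~Balehowsky and A.~Nachman,
\emph{Determining a Riemannian metric from minimal areas},
Adv. Math. \textbf{366} (2020), 107025.

\bibitem[ALLS26]{ALLS}
S.~Alvarez, T.~Lefeuvre, B.~Lowe and G.~A. Smith,
\emph{Foliated Plateau problems, surface Radon transforms, and boundary area
rigidity in dimension three}, arXiv:2609.29470.

\bibitem[Aro57]{Aro}
N.~Aronszajn,
\emph{A unique continuation theorem for solutions of elliptic partial differential
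equations or inequalities of second order},
J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem[BCFK19]{BCFK}
N.~Bao, C.~Cao, S.~Fischetti and C.~Keeler,
\emph{Towards bulk metric reconstruction from extremal area variations},
Classical Quantum Gravity \textbf{36} (2019), 185002.

\bibitem[BLST25]{BLST}
L.~Busch, T.~Liimatainen, M.~Salo and L.~Tzou,
\emph{Generalized boundary rigidity and minimal surface transform},
arXiv:2510.23366.

\bibitem[CLLT26]{CLLT}
C.~I. C\^arstea, M.~Lassas, T.~Liimatainen and L.~Tzou,
\emph{Recovering a Riemannian manifold from minimal surface areas},
arXiv:2610.13405.

\bibitem[CLT24]{CLT}
C.~I. C\^arstea, T.~Liimatainen and L.~Tzou,
\emph{The Calder\'on problem on Riemannian surfaces and of minimal surfaces},
arXiv:2406.16944.

\bibitem[GT11]{GT}
C.~Guillarmou and L.~Tzou,
\emph{Calder\'on inverse problem with partial data on Riemann surfaces},
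Duke Math. J. \textbf{158} (2011), 83--120.

\bibitem[Lax56]{Lax}
P.~D. Lax,
\emph{A stability theorem for solutions of abstract differential equations, and its
application to the study of the local behavior of solutions of elliptic equations},
Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem[LLS20]{LLS}
M.~Lassas, T.~Liimatainen and M.~Salo,
\emph{The Poisson embedding approach to the Calder\'on problem},
Math. Ann. \textbf{377} (2020), 19--67.

\bibitem[LU01]{LU}
M.~Lassas and G.~Uhlmann,
\emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

\bibitem[Mal56]{Mal}
B.~Malgrange,
\emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees
partielles et des \'equations de convolution},
Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem[Mic20]{Mic}
V.~Michel,
\emph{The two-dimensional inverse conductivity problem},
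J. Geom. Anal. \textbf{30} (2020), 2776--2842.

\bibitem[RT06]{RT}
S.~Ryu and T.~Takayanagi,
\emph{Holographic derivation of entanglement entropy from the anti-de Sitter
space/conformal field theory correspondence},
Phys. Rev. Lett. \textbf{96} (2006), 181602.

\bibitem[Tei73]{Tei}
C.~Teitelboim,
\emph{How commutators of constraints reflect the spacetime structure},
Ann. Physics \textbf{79} (1973), 542--557.

\end{thebibliography}

\end{document}
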